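\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Int}{\operatorname{int}}

\title[Exotic hypersurfaces in every 4-manifold]
{Exotic hypersurfaces with diffeomorphic exteriors \\
in every closed oriented 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In every closed oriented smooth $4$-manifold, and in every third homology class that is zero or primitive, we construct infinitely many connected $3$-dimensional submanifolds that are topologically isotopic and have diffeomorphic exteriors, but no two of which are related by an ambient diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

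Throughout, $X$ is a closed connected oriented smooth $4$-manifold. A \emph{hypersurface} in $X$ is a closed connected oriented smooth $3$-dimensional submanifold. Its \emph{exterior} is the compact manifold obtained by cutting $X$ open along it. A class in $H_3(X;\Z)$ is represented by a hypersurface if and only if it is zero or primitive \cite{MP}. We are interested in the following strong form of exotic knotting.

\begin{defn}\label{defn: exotic}
A set of hypersurfaces in $X$ is an \emph{exotic family} if any two distinct members $Y$ and $Y'$ satisfy:
\begin{itemize}
\item[(i)] a topological ambient isotopy of $X$ carries $Y$ to $Y'$;
\item[(ii)] the exteriors of $Y$ and $Y'$ are diffeomorphic;
\item[(iii)] no diffeomorphism of $X$ carries $Y$ to $Y'$, regardless of orientations.
\end{itemize}
\end{defn}

We show that such families exist wherever hypersurfaces do.

\begin{thm}\label{thm: main}
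For every $X$, each zero or primitive class $\alpha\in H_3(X;\Z)$ is represented by an infinite exotic family of hypersurfaces.
\end{thm}

Exotic embeddings of $3$-manifolds were studied by Iida, Konno, Mukherjee and Taniguchi in \cite{IKMT}. In \cite{KMT}, Konno, Mukherjee and Taniguchi constructed exotic pairs with diffeomorphic complements in certain small simply connected $4$-manifolds, and showed that these survive stabilization. Hypersurfaces in a simply connected manifold separate. Theorem~\ref{thm: main} makes no assumption on $X$, gives infinite families, and includes the nonseparating case. In that case the exterior is connected and contains almost all of $X$, for example any number of $S^2\times S^2$ summands, so that it cannot be expected to carry Seiberg-Witten invariants.

We prove Theorem~\ref{thm: main} in Sections~\ref{sec: model}--\ref{sec: hypersurfaces}. The members of our family differ by surgeries on a single torus, namely the torus twists of Gompf's infinite order cork \cite{gompf}. To detect the twists, we first drill a surface out of $X$ so that compact subsets of the universal cover of what remains embed in $S^4$. The surface is assembled from a product of two pentagons, in the manner of hyperbolization \cite{DJ}. The idea of detecting exotic behavior by embedding compact parts of an infinite cover is taken from the work of Davis, Hayden, Huang, Ruberman and Sunukjian \cite{DHHRS}. The use of a hyperbolic knot to control the symmetries of a boundary follows Akbulut and Ruberman \cite{AR}.

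\section{Model chamber}
\label{sec: model}

In this section and the next we work with PL manifolds. In dimension $4$ these have smoothings that are unique up to diffeomorphism. Indices in this section lie in $\Z/5$.

Let $\Delta$ be a $4$-simplex with facets $\Delta_i$. Take two pentagons. Label the sides of the first so that side $i$ meets the sides $i\pm1$, and the sides of the second so that side $i$ meets the sides $i\pm2$. Their product $Q_0$ is a simple $4$-polytope. Let $A_i$ and $B_i$ denote its facets over side $i$ of the first and of the second pentagon. The five squares $A_i\cap B_i$ are pairwise disjoint. The next lemma is the combinatorial fact behind Martelli's description \cite{martelli} of Ivan\v{s}i\'c's link of five tori in $S^4$ \cite{ivansic}.

\begin{lem}\label{lem: simplex}
There is a PL homeomorphism $Q_0\to\Delta$ that takes $A_i\cup B_i$ to $\Delta_i$ for every $i$.
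\end{lem}

\begin{proof}
For a nonempty set $J\subset\Z/5$, put $Q_J=\bigcap_{j\in J}(A_j\cup B_j)$. Since $Q_0$ is simple, $Q_J$ is a PL manifold of dimension $4-|J|$, bounded by the union of the $Q_{J'}$ with $J'\supsetneq J$. In particular it is empty if $|J|=5$. We check that it is a ball in all other cases. The lemma then follows by coning, one face at a time.

Translations of the indices are symmetries, and so is multiplication by $2$ combined with an exchange of the factors. Hence there is one case for each value of $|J|$. We write intersections as products.
\begin{itemize}
\item $Q_{\{0\}}$ consists of two prisms that meet in the square $A_0B_0$.
\item $Q_{\{0,1\}}$ consists of the pentagon $A_0A_1$ and the disjoint squares $A_0B_1$ and $A_1B_0$, each attached to the pentagon along one side.
\item $Q_{\{4,0,1\}}$ is the arc formed by the consecutive edges $A_4A_0B_1$, $A_0B_4B_1$ and $A_0A_1B_4$.
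\item $Q_{\{1,2,3,4\}}$ is the vertex $A_2A_3B_1B_4$. \qedhere
\end{itemize}
\end{proof}

The nerve of the facets of $Q_0$ is the join of two $5$-cycles, with vertices $a_i$ and $b_i$. Subdivide each edge $a_ib_i$ into a path
\begin{equation}\label{eq: path}
a_i,\ c_i,\ d_i,\ c_i',\ b_i ,
\end{equation}
and call the resulting complex $\Lambda$. Recall that a simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. Joins, links and edge subdivisions of flag complexes are flag, so $\Lambda$ is flag. It is the nerve of a simple polytope $Q$, obtained by truncating $Q_0$ three times along each square $A_i\cap B_i$. The new facets $C_i$, $D_i$, $C_i'$ are products of this square with an interval.

Let $Q'$ be the result of gluing $C_i$ to $C_i'$ for every $i$. We use the identity on the square factor, and we match $A_i\cap C_i$ with $B_i\cap C_i'$, and $C_i\cap D_i$ with $C_i'\cap D_i$.

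Near $A_i\cap B_i$, the polytope $Q_0$ is the product of the square with a quadrant. Truncating and gluing turn the quadrant into a half-plane, bounded by $A_i\cup B_i$, with an open disk removed. This disk is bounded by $D_i$. Thus Lemma~\ref{lem: simplex} gives an identification
\begin{equation}\label{eq: chamber}
Q'=\Delta\setminus\bigsqcup_i \,(S_i\times \Int D^2).
\end{equation}
Here $S_i$ is a properly embedded square with one side on each $\Delta_j$, $j\neq i$, and $S_i\times D^2$ meets $\partial\Delta$ in $\partial S_i\times D^2$. These five pieces miss the edges of $\Delta$.

\section{Drilling a surface}
\label{sec: drilling}

We call a connected oriented $4$-manifold \emph{small} if each of its compact subsets has a neighborhood that embeds in $S^4$. The manifold may be noncompact and may have boundary. For example, $\R^3\times I$ and $\R^2\times D^2$ are small.

\begin{lem}\label{lem: tree}
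Let $W$ be a locally finite union of small manifolds, glued in the pattern of a tree along disjoint parts of their boundaries, each of which is a copy of $D^3$ or $D^2\times\R$. Then $W$ is small. The same is true of a connected sum of small manifolds in the pattern of a tree.
\end{lem}

\begin{proof}
A compact subset of $W$ lies in the union of finitely many pieces, and it meets each gluing region $D^2\times\R$ inside a $3$-ball $D^2\times[-r,r]$. Hence it has a neighborhood that embeds in a finite boundary sum, or connected sum, of compact submanifolds of $S^4$. After reflections, we may assume that these have the orientation of $S^4$. Such a sum embeds in $S^4\#\cdots\#S^4=S^4$.
\end{proof}

In particular, having a small universal cover is preserved by connected sums and boundary sums.

Let $M$ be a compact connected oriented $4$-manifold whose boundary components $Y_1,\dots,Y_r$ are covered by $\R^3$. Let $M^*$ be obtained by attaching a cone to each $Y_j$. Triangulate $M$, extend the triangulation over the cones, and let $\mathcal{T}$ be the barycentric subdivision. Then $\mathcal{T}$ is flag, and its vertices are colored by $0,\dots,4$ according to dimension. The coloring identifies each $4$-simplex with $\Delta$, with $\Delta_i$ opposite to the vertex of color $i$.

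The copies of the squares $S_i$ fit together to form a closed surface $F$, in general disconnected, with a product neighborhood $F\times D^2$ that misses the vertices of $\mathcal{T}$. We regard $M$ as the complement in $M^*$ of small open neighborhoods of the cone points, and we put
\begin{equation*}
E=M\setminus (F\times\Int D^2), \qquad E^*=M^*\setminus (F\times\Int D^2).
\end{equation*}
Note that $F$ is orientable, because its normal bundle is trivial.

By (\ref{eq: chamber}), $E^*$ is a union of copies of $Q'$. The simple polytope $Q$ has a standard subdivision into cubes, with one $4$-cube at each vertex of $Q$. The vertices of the subdivision are the centers of the faces of $Q$. All our gluings respect this subdivision, so $E^*$ is a cube complex.

\begin{lem}\label{lem: npc}
Every vertex link of $E^*$ is flag. Moreover, each component of $F\times S^1$ is aspherical.
\end{lem}

\begin{proof}
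Let $v$ be the center of the face of $Q$ that corresponds to a simplex $\tau$ of $\Lambda$, possibly empty. Let $\sigma$ be the simplex of $\mathcal{T}$ that contains $v$ in its interior. The directions at $v$ tangent to this face of $Q$ form $\Lk_\Lambda(\tau)$. The directions normal to $\sigma$ form $\Lk_{\mathcal{T}}(\sigma)$. Any remaining directions lie in the punctured half-plane described above (\ref{eq: chamber}). Hence
\begin{equation*}
\Lk(v)=\Lk_\Lambda(\tau)*\Lk_{\mathcal{T}}(\sigma)*\Gamma,
\end{equation*}
where $\Gamma$ is empty if $\tau$ contains none of the vertices $c_i,d_i,c_i'$. Otherwise $\tau$ contains such vertices for exactly one index $i$, since the five squares are disjoint. Then $\Gamma$ depends on the intersection of $\tau$ with the path (\ref{eq: path}) as follows:
\begin{equation*}
\begin{array}{ll}
\{c_i\},\ \{c_i'\},\ \{a_i,c_i\} \text{ or } \{c_i',b_i\}: & \Gamma=S^0,\\[2pt]
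\{d_i\}: & \Gamma=\text{point},\\[2pt]
\{c_i,d_i\} \text{ or } \{d_i,c_i'\}: & \Gamma=S^0*\text{point}.
\end{array}
\end{equation*}
In every case $\Lk(v)$ is a join of flag complexes.

The subcomplex $F\times S^1$ is the union of the copies of the facets $D_i$. Its vertex links are obtained by omitting the point factor in the last two rows, so they are flag too. By Gromov's link condition \cite[II.5.20]{BH}, $F\times S^1$ is nonpositively curved, and so its components are aspherical.
\end{proof}

The next argument adapts Davis's description of a reflection manifold as an infinite boundary sum \cite{davis}.

\begin{lem}\label{lem: small}
The universal cover of $E$ is small.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: npc}, the universal cover $\mathcal{E}$ of $E^*$ is a locally finite CAT(0) cube complex. Order its vertices $v_0,v_1,\dots$ so that the edge distance $d$ from $v_0$ is nondecreasing. Call an edge at $v$ \emph{descending} if its other end is closer to $v_0$. We use two standard properties of CAT(0) cube complexes (cf.~\cite{sageev}). The descending edges at a vertex $v\neq v_0$ span a nonempty simplex $\tau_v$ of $\Lk(v)$. On the vertices of any cube, $d$ is a constant plus the edge distance from one vertex of that cube.

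Let $D(v)$ be the dual block of $v$. In each cube containing $v$, it consists of the points whose coordinates, measured from $v$, are at most $1/2$. It is a cone on $\Lk(v)$. This link is a $3$-sphere, a $3$-ball or, if $v$ lies over a cone point, one of the $Y_j$.

We claim that $D(v_k)$ meets $\bigcup_{l<k}D(v_l)$ exactly in the faces dual to the descending edges at $v_k$. These faces clearly lie in the intersection. Conversely, a point of $D(v_k)\cap D(v_l)$ lies in a cube containing both vertices, and it has coordinate $1/2$ in every direction in which they differ. If none of these directions were descending at $v_k$, we would have $d(v_l)>d(v_k)$. This proves the claim. The intersection is therefore a regular neighborhood of $\tau_{v_k}$ in the $3$-manifold $\Lk(v_k)$, and hence a $3$-ball.

Now delete from $\mathcal{E}$ the lifts of the open neighborhoods of the cone points. We obtain a cover of $E$ that is an increasing union of compact manifolds $W_k$. Each $W_k$ is the boundary sum of $W_{k-1}$ with a $4$-ball or with some $Y_j\times I$. By Lemma~\ref{lem: tree}, the universal cover of $W_k$ is small. The inclusions $W_{k-1}\subset W_k$ are injective on $\pi_1$. Thus every compact subset of the universal cover of $E$ has a neighborhood inside the universal cover of some $W_k$.
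\end{proof}

\section{Torus twists on a cork}
\label{sec: cork}

Let $E_K$ be the exterior of the figure-eight knot. Let $C(m)$ be obtained from $I\times E_K$ by attaching a $2$-handle along a meridian in $\{1/2\}\times\partial E_K$, with framing $m$ relative to the product framing. It is contractible. Let $f$ be the diffeomorphism of $\partial C(m)$ that twists once in the longitudinal direction along a boundary-parallel torus in $\{0\}\times E_K$. We quote the following from \cite{gompf}.

\begin{thm}[Gompf]\label{thm: gompf}
Let $m<0$. Then $C(m)$ embeds in a blown-up elliptic surface $Z$ with $b_2^+>1$ so that the manifolds $Z_k$, obtained by regluing $C(m)$ by $f^k$, are mutually distinguished by their Seiberg-Witten invariants.
\end{thm}

The $Z_k$ are the knot surgeries \cite{FS} of $Z=Z_0$ along twist knots. From now on, let $C=C(-2)$ and $Y_C=\partial C$. The manifold $Y_C$ is the union of two copies of $E_K$ and a Seifert fibered space over the annulus with one exceptional fiber. Hence it is Haken, and it is covered by $\R^3$ \cite{waldhausen}.

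Twisted doubles of such corks were studied by Akbulut \cite{akbulut}. For even framings they are easy to identify.

\begin{lem}\label{lem: double}
For every $k$, the twisted double $C\cup_{f^k}\overline{C}$ is diffeomorphic to $S^4$.
\end{lem}

\begin{proof}
The two $2$-handles of $C(m)\cup_{f^k}\overline{C(m)}$ form a copy of $D^2\times S^2$. So this manifold is obtained from the twisted double of $I\times E_K$ by surgery on a circle. A circle in an oriented $4$-manifold has only two framings, and so the result depends only on the parity of $m$. For $m=0$ we have $C(0)=I\times D^3$, and every twisted double of the $4$-ball is $S^4$ by Cerf's theorem \cite{cerf}.
\end{proof}

In particular $C$ is small.

\begin{lem}\label{lem: no extension}
Let $W$ be a compact connected oriented $4$-manifold whose universal cover is small. Suppose that a diffeomorphism $G$ of $C\#W$ preserves the boundary component $Y_C$, and that $G|_{Y_C}$ is isotopic to $f^k$. Then $k=0$.
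\end{lem}

\begin{proof}
After an isotopy, we may assume that $G|_{Y_C}=f^k$. Let $C^\circ\subset C\#W$ be the copy of $C$ with an open ball removed. Fix a lift of $C^\circ$ to the universal cover, and let $\widetilde G$ be the lift of $G$ that preserves its copy of $Y_C$. The universal cover has the form $C\#W'$, where $W'$ is the connected sum of the universal cover of $W$ with all the other lifts of $C$. By Lemma~\ref{lem: tree}, $W'$ is small.

It follows that a neighborhood of the compact set $\widetilde G(C^\circ)$ embeds in $C\#S^4=C$ by a map that is the identity on $Y_C$. Composing, we obtain an embedding $C^\circ\to C$ that equals $f^k$ on $Y_C$. The closure of the complement of its image is bounded by $S^3$. It is contractible by van Kampen's theorem and the Mayer-Vietoris sequence. Hence $f^k$ extends to a diffeomorphism $C\#\Sigma\to C$ for some homotopy $4$-sphere $\Sigma$.

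Thus $Z_0\#\Sigma$ is diffeomorphic to $Z_{\pm k}$. Summing with a homotopy sphere does not change Seiberg-Witten invariants, so $k=0$ by Theorem~\ref{thm: gompf}.
\end{proof}

\section{Exotic hypersurfaces}
\label{sec: hypersurfaces}

Let $X$ and $\alpha$ be as in Theorem~\ref{thm: main}. If $\alpha=0$, let $Y_0$ be empty. Otherwise, let $Y_0$ be a hypersurface that represents $\alpha$. We may take $Y_0$ to be hyperbolic. Indeed, by \cite{ruberman}, the product of any closed oriented $3$-manifold with an interval contains a hyperbolic hypersurface that separates the two ends.

Choose a $4$-ball $B\subset X$ disjoint from $Y_0$. Identify it with the complement in $C\cup\overline{C}=S^4$ of an open ball in $\overline{C}$, so that $C\subset B$. Let $Y_C\times[0,3]\subset B$ be an outer collar, with $Y_C\times\{0\}=\partial C$. By \cite{myers}, $Y_C$ contains a homotopically nontrivial knot whose exterior $H$ is hyperbolic. Put
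\begin{equation*}
R=H\times[1,2], \qquad V=(Y_C\times[0,3])\setminus\Int R .
\end{equation*}
Let $M$ be obtained from $X$ by removing the interior of $C\cup(Y_C\times[0,3])$ and cutting along $Y_0$. It is connected, and Section~\ref{sec: drilling} gives a surface $F\subset M$ with exterior $E$. Let $F_1,\dots,F_s$ be the components of $F$. The $3$-manifold
\begin{equation}\label{eq: Y'}
Y'=Y_0\sqcup Y_C\sqcup (Y_C\times\{3\})\sqcup\partial R\sqcup\bigsqcup_i\,(F_i\times S^1)
\end{equation}
cuts $X$ into the pieces
\begin{equation}\label{eq: pieces}
C,\ \ V,\ \ R,\ \ E,\ \ F_1\times D^2,\ \dots,\ F_s\times D^2 .
\end{equation}
Every component of $Y'$ is irreducible and aspherical.

\begin{lem}\label{lem: pieces}
Each piece in $(\ref{eq: pieces})$ has a small universal cover.
\end{lem}

\begin{proof}
For $C$ and $E$ this follows from Lemmas~\ref{lem: double} and \ref{lem: small}. The interior of $R$ is covered by $\R^4$, and so is the interior of $F_i\times D^2$ by Lemma~\ref{lem: npc}. Finally, $V$ is the union of two copies of $Y_C\times I$ along a solid torus whose core has infinite order in $\pi_1(Y_C)$. Its universal cover is a tree of copies of $\R^3\times I$ glued along copies of $D^2\times\R$, and Lemma~\ref{lem: tree} applies.
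\end{proof}

We now connect the components of $Y'$ by tubes along disjoint arcs. Two arcs run in $V$, from $Y_C\times\{3\}$ to $\partial R$ and to $Y_C$. We require that $f$ be the identity near the foot of the tube on $Y_C$. The other arcs run in $E$, from $Y_C\times\{3\}$ to each $F_i\times S^1$ and, if $Y_0$ is nonempty, to the positive side of $Y_0$. Let $Y$ be the resulting hypersurface.

Orient $Y'\setminus Y_0$ as the boundary of $V\sqcup(F\times D^2)$. Each arc joins two positive sides or two negative sides. Hence $Y$ is the oriented connected sum of the components of $Y'$, and $[Y]=[Y_0]=\alpha$.

Since $Y$ misses $\Int C$, it is also a hypersurface in
\begin{equation*}
X_k=(X\setminus\Int C)\cup_{f^k}C .
\end{equation*}
By Lemma~\ref{lem: double} and the uniqueness of embeddings of a ball, there is a diffeomorphism $\psi_k:X_k\to X$ that is the identity outside $B$. We define $Y(k)=\psi_k(Y)$.

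\begin{lem}\label{lem: isotopic}
The hypersurfaces $Y(k)$ are topologically ambiently isotopic to $Y$, and their exteriors are diffeomorphic.
\end{lem}

\begin{proof}
By Freedman's work \cite{freedman, FQ}, every homeomorphism of the boundary of a compact contractible $4$-manifold extends over that manifold. Hence there is a homeomorphism $\varphi_k:X\to X_k$ that is the identity outside $\Int C$. The homeomorphism $\psi_k\varphi_k$ carries $Y$ to $Y(k)$ and is supported in $B$. It is isotopic to the identity by the Alexander trick.

In the exterior of $Y\subset X_k$, the piece $C$ is attached to the rest only along the foot of a tube, where $f^k$ is the identity. So this exterior does not depend on $k$.
\end{proof}

To distinguish the pairs $(X_k,Y)$, we first undo the tubes abstractly. Let $U$ be the cobordism from $Y$ to $Y'$ obtained by attaching a $3$-handle to $Y\times I$ along the cross-sectional sphere of each tube.

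\begin{lem}\label{lem: extend}
Every orientation-preserving diffeomorphism of $Y$ extends to a diffeomorphism of $U$.
\end{lem}

\begin{proof}
The manifold $U$ is the boundary sum of a $4$-ball with the products $P\times I$, where $P$ runs over the components of $Y'$. This exhibits $Y$ as a punctured $3$-sphere with punctured irreducible summands attached. By a theorem of C\'esar de S\'a (see \cite{mccullough}), the orientation-preserving mapping class group of $Y$ is generated by three kinds of maps: diffeomorphisms supported in one punctured summand, interchanges of diffeomorphic summands, and slides of a summand around a loop in the rest of $Y$.

A map of the first kind extends over $P\times I$ as a product. An interchange extends by a diffeomorphism of the $4$-ball that exchanges two attaching balls. A slide of $P$ is the end of an isotopy that drags the attaching ball of $P\times I$ around a loop. We extend this isotopy over a collar in the rest of $U$, and we use the identity on $P\times I$.
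\end{proof}

Cut $X_k$ along $Y$, and attach a copy of $U$ to each of the two sides. On one side of a tube, the $3$-handle refills the neighborhood of the arc. On the other side, it converts a boundary sum into a connected sum. The result is a manifold $N$ that does not depend on $k$. If $Y_0$ is empty, then
\begin{equation*}
N=(C\#E\#R)\ \sqcup\ \bigl(V\#(F_1\times D^2)\#\cdots\#(F_s\times D^2)\bigr).
\end{equation*}
Otherwise $N$ is the connected sum of these two manifolds.

The two copies of $U$ give embeddings $\iota_k^{\pm}:Y'\to\partial N$. On each component of $Y'$ they are the inclusions into the two adjacent pieces. Only one of these inclusions depends on $k$, namely the inclusion of $Y_C$ into $C$, which is $f^{-k}$.

\begin{lem}\label{lem: finite}
For each $l$, there are only finitely many $k$ such that the pairs $(X_k,Y)$ and $(X_l,Y)$ are diffeomorphic.
\end{lem}

\begin{proof}
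Suppose that there are infinitely many. After passing to an infinite subset and changing $l$, we have diffeomorphisms $(X_k,Y)\to(X_l,Y)$ that preserve the orientations of both the $4$-manifold and the hypersurface. By Lemma~\ref{lem: extend}, they induce diffeomorphisms $G_k$ of $N$ and $h_k$ of $Y'$ such that $G_k\iota_k^\pm=\iota_l^\pm h_k$.

Each $h_k$ permutes the components of $Y'$. It also carries the hyperbolic JSJ piece $H\times\{1\}$ of $\partial R$ to a JSJ piece of $Y'$. By the uniqueness of the JSJ decomposition and Mostow rigidity, there are finitely many isotopy classes of such embeddings of $H$. Hence we can find $m\neq n$ for which $h_m$ and $h_n$ induce the same permutation and restrict to isotopic embeddings of $H\times\{1\}$. Put $G=G_m^{-1}G_n$ and $h=h_m^{-1}h_n$. Then
\begin{equation}\label{eq: compatible}
G\,\iota_n^\pm=\iota_m^\pm\, h .
\end{equation}
Moreover, $h$ preserves each component of $Y'$, and its restriction to $H\times\{1\}$ is isotopic to the inclusion.

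We claim that $h_C=h|_{Y_C}$ is isotopic to the identity. Let $N_V$ be the component of $N$ that has $V$ as a summand. Let $j:Y_C\to N_V$ and $j':H=H\times\{1\}\to N_V$ be the inclusions into $\partial V$, and let $i:H\to Y_C$ be the inclusion. We compare the induced homomorphisms of fundamental groups, always up to conjugation. The product $H\times[0,1]\subset V$ shows that $j'_*=j_*i_*$. By (\ref{eq: compatible}), we have $G_*j_*=j_*(h_C)_*$ and $G_*j'_*=j'_*$. Therefore
\begin{equation*}
j_*(h_C)_*i_*=G_*j_*i_*=G_*j'_*=j'_*=j_*i_* .
\end{equation*}
The homomorphism $j_*$ has a left inverse: project $\pi_1(N_V)$ to its free factor $\pi_1(V)$, and then use the projection $V\to Y_C$. Also, $i_*$ is onto. Hence $(h_C)_*$ is an inner automorphism. Since $Y_C$ is Haken, the claim follows from Waldhausen's theorem \cite{waldhausen}.

We now apply (\ref{eq: compatible}) on the other side of $Y_C$. It shows that $G$ preserves $\partial C$, and that its restriction $f^{-m}h_Cf^{n}$ to $\partial C$ is isotopic to $f^{n-m}$. The component of $N$ containing $\partial C$ has the form $C\#W$, and the universal cover of $W$ is small by Lemmas~\ref{lem: tree} and \ref{lem: pieces}. Lemma~\ref{lem: no extension} gives $m=n$, which is a contradiction.
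\end{proof}

By Lemma~\ref{lem: finite}, the pairs $(X,Y(k))$ fall into infinitely many diffeomorphism types. Choose one $Y(k)$ of each type. By Lemma~\ref{lem: isotopic}, these hypersurfaces form an exotic family in the class $\alpha$, and Theorem~\ref{thm: main} is proved.

\begin{rmk}
The hypersurfaces $Y(k)$ agree outside the ball $B$, and the topological isotopies between them are supported in $B$. The part of $Y$ outside $B$ serves to realize the class $\alpha$ and to keep the topology of $X$ from undoing the twists.
\end{rmk}

\begin{rmk}
The $3$-manifold $Y$ is reducible, and its number of summands depends on a triangulation of $X$. Our argument does not produce exotic copies of a prescribed hypersurface.
\end{rmk}

\end{document}
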